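\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\tri}{\mathcal{T}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Computing trisections by subdividing triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bell, Hass, Rubinstein and Tillmann turned any triangulation of a closed orientable $4$--manifold with $n$ pentachora into one with $120n$ pentachora that encodes a trisection, of genus at most $60n$. This note gives a simpler proof. We cut each triangle into five and cone off the tetrahedra and pentachora. The resulting subdivision has $100n$ pentachora and already encodes a trisection, as can be read from a table with five rows. The trisection has genus at most $15n$.
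\end{abstract}

\section{Introduction}

A triangulated $3$--manifold displays a Heegaard splitting as soon as it is subdivided and its vertices are colored. We show that a triangulated $4$--manifold displays a trisection, in the sense of Gay and Kirby~\cite{GK}, in the same way. Throughout, $M$ is a closed, connected, piecewise linear (PL) $4$--manifold, which need not be orientable.

\begin{Def}[Trisection]
A \emph{trisection} of $M$ is a decomposition $M=H_0\cup H_1\cup H_2$ into $4$--dimensional PL $1$--handlebodies with disjoint interiors, such that each $H_{ij}=H_i\cap H_j$ is a $3$--dimensional $1$--handlebody and the \emph{central surface} $\Sigma=H_0\cap H_1\cap H_2$ is closed and connected. Its \emph{genus} is $1-\chi(\Sigma)/2$.
\end{Def}

Rubinstein and Tillmann~\cite{RT} obtained trisections by coloring the vertices of a triangulation with three colors. Bell, Hass, Rubinstein and Tillmann~\cite{BHRT} called the colorings that succeed \emph{ts-tricolorings}. They proved that if $M$ is orientable and has a triangulation with $n$ pentachora ($4$--simplices), then it has a ts-tricolored triangulation with $120n$ pentachora, and hence a trisection of genus at most $60n$ \cite[Theorem~4 and Corollary~6]{BHRT}. Spreer and Tillmann~\cite{ST} extended the method to non-orientable manifolds.

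These arguments first produce a decomposition that is not a trisection, and then repair it. In \cite{RT,BHRT} the repair consists of pairing up the pentachora, performing a $2$--$4$ move on each pair, and analyzing the blocks that result. Martini and Toriumi~\cite{MT} and Casali and Cristofori~\cite{CC} instead stabilize along edges of the dual graph of a $5$--colored triangulation. Other existence proofs, some valid in all dimensions, work with handle decompositions \cite{GK,CMRZ,Sadykov}.

The aim of this note is to remove the repair. The language of tricolorings, and the idea of collapsing squares through free sides, are taken from \cite{RT,BHRT}; the facts we need are proved in Section~\ref{sec:colorings}. What is new is Construction~\ref{con:main}. It differs from the initial subdivision in \cite{BHRT} in having two vertices inside each triangle instead of one, and in its coloring. The two results of \cite{BHRT} quoted above are contained in Theorem~\ref{thm:main} and Corollary~\ref{cor:genus}.

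\section{Example}

The idea can be seen in a single triangle $t=pqr$ of a pentachoron $\sigma$. Give $p,q,r$ color $0$, and give color $1$ to the barycenters $x$ of $t$ and $X$ of $\sigma$. In the join of $\partial t$ with the edge $xX$, the points halfway between the two colors form an annulus $\partial t\times xX$, made of three squares. We would like to collapse such squares onto a graph. However, each of the sides $p\times xX$, $q\times xX$, $r\times xX$ lies in two squares, because color $0$ surrounds $x$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (p) at (0,0); \coordinate (r) at (4.4,0); \coordinate (q) at (2.2,3.2);
\coordinate (x) at (2.2,1.75); \coordinate (y) at (2.2,0.65);
\fill[gray!20] (p)--(q)--(r)--(x)--cycle;
\draw (p)--(q)--(r)--cycle (p)--(x)--(r) (q)--(x)--(y) (p)--(y)--(r);
\foreach \v in {p,q,r} \fill[blue] (\v) circle (2.5pt);
\fill[red] (x) circle (2.5pt); \fill[green!55!black] (y) circle (2.5pt);
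\node[left] at (p) {$p$}; \node[above] at (q) {$q$}; \node[right] at (r) {$r$};
\node[above right] at (x) {$x$}; \node[below] at (y) {$y$};
\begin{scope}[shift={(7.2,0.6)}]
\fill[gray!20] (0,0) rectangle (4,2);
\draw (0,0)--(4,0) (0,2)--(4,2) (2,0)--(2,2);
\draw[dashed] (0,0)--(0,2) (4,0)--(4,2);
\node[below] at (0,0) {$p$}; \node[below] at (2,0) {$q$}; \node[below] at (4,0) {$r$};
\node[left] at (0,0.15) {$x$}; \node[left] at (0,2) {$X$};
\draw[->] (0.15,1)--(0.9,1); \draw[->] (3.85,1)--(3.1,1);
\end{scope}
\end{tikzpicture}
\caption{Left: the subdivided triangle. Right: the squares $pq\times xX$ and $qr\times xX$, which collapse through their dashed sides.}
\label{fig:triangle}
\end{figure}

Now cone the triangle $prx$ from an interior vertex $y$ of color $2$, as in Figure~\ref{fig:triangle}. The part of the link of $x$ with color $0$ becomes a path, and the annulus becomes a strip that collapses from its two ends. The new vertex is not surrounded by color $0$ either. We will see that nothing more is needed.

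\section{Constructing trisection diagrams}

\subsection{Singular triangulations}

A \emph{(singular) triangulation} $\tri$ of $M$ consists of $n$ pentachora whose $5n$ facets are glued in pairs by affine isomorphisms, together with a PL homeomorphism from the quotient to $M$. Different faces of one pentachoron may become identified, and we always list the faces of a simplex as they are before identification. No face is identified with itself by a non-trivial permutation of its vertices.\footnote{For a triangle, the link of the barycenter would be a lens space with fundamental group $\mathbb Z/3$ or the suspension of $\mathbb RP^2$. Once triangles are excluded, the link of the midpoint of a reversed edge would be the quotient of a suspension by a free involution. None of these is a $3$--sphere.} So open faces embed in $M$, and $\tri$ can be subdivided one face at a time.

\subsection{Tricolorings}\label{sec:colorings}

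A \emph{tricoloring} assigns one of the colors $0,1,2$ to each vertex, so that in every pentachoron two colors occur twice and the third occurs once. Let $\Gamma_i$ be the graph spanned by the vertices of color $i$, and let $\mu_i\colon M\to[0,1]$ be the sum of the barycentric coordinates of color $i$. For $\{i,j,k\}=\{0,1,2\}$, put
\[
H_i=\{\mu_i\ge\mu_j,\ \mu_i\ge\mu_k\},\qquad
H_{ij}=\{\mu_i=\mu_j\ge\mu_k\},\qquad
\Sigma=\{\mu_0=\mu_1=\mu_2\}.
\]
These are the preimages of the dual cubes of the $2$--simplex under $(\mu_0,\mu_1,\mu_2)$. As in \cite{BHRT}, we have a \emph{ts-tricoloring} if each $\Gamma_i$ is connected and each $H_{ij}$ collapses onto a graph in its interior.

Call a simplex \emph{bicolored} or \emph{tricolored} if exactly two or three colors occur in it. Consider
\[
S_{ij}=\{\mu_i=\mu_j=\tfrac12\}\subset H_{ij}\setminus\Sigma .
\]
It meets the join of a simplex $s_i$ of color $i$ and a simplex $s_j$ of color $j$ in a copy of $s_i\times s_j$. Thus $S_{ij}$ has one square for each bicolored tetrahedron with colors $i,j$, and the sides of the square correspond to the four triangles of the tetrahedron. Call such a triangle \emph{free} if it occurs only once among the faces of all bicolored tetrahedra.

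\begin{Lem}\label{lem:collapse}
For any tricoloring, $H_{ij}$ collapses onto $S_{ij}$. If every bicolored tetrahedron has a free face, then $S_{ij}$ collapses onto a graph.
\end{Lem}

\begin{proof}
For a tricolored simplex $s$, the convex cell $H_{ij}\cap s$ has $\Sigma\cap s$ as a facet, and its other facets lie in $\partial s$. Collapse the cell through $\Sigma\cap s$, taking the simplices $s$ in order of decreasing dimension. Identifications do not interfere, since they occur only in the part of the cell that is kept. What remains is $S_{ij}$. For the second claim, collapse each square through a free side.
\end{proof}

The next lemma explains the name ts-tricoloring. It is known \cite{BHRT}, and is not used in the proof of Theorem~\ref{thm:main}.

\begin{Lem}\label{lem:trisection}
For a ts-tricoloring, $M=H_0\cup H_1\cup H_2$ is a trisection.
\end{Lem}

\begin{proof}
Let $z$ be an interior point of a simplex $s$, and let $I=\{i: z\in H_i\}$. Choose one vertex of $s$ of each color in $I$. Near $z$, translations parallel to the face they span are defined in all pentachora containing $s$. They identify $M$ locally with $F\times\mathbb R^{|I|-1}$, where $F=\bigcap_{i\in I}H_i$ and the differences $\mu_i-\mu_j$ with $i,j\in I$ give coordinates on the second factor. A factor of a PL manifold is a PL manifold. Hence $H_i$, $H_{ij}$ and $\Sigma$ are manifolds of dimensions $4$, $3$ and $2$, with $\partial H_i=H_{ij}\cup H_{ik}$ and $\partial H_{ij}=\Sigma$.

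If a simplex $s$ has color $i$ and some other color, then the facets of $H_i\cap s$ not lying in $\partial s$ are either a single facet or two adjacent ones. So $H_i$ collapses onto $\Gamma_i$, cell by cell as in Lemma~\ref{lem:collapse}. A compact PL manifold that collapses onto a graph in its interior is a regular neighborhood of that graph \cite[Corollary~3.30]{RS}, and therefore a disjoint union of $1$--handlebodies. This applies to each $H_i$ and $H_{ij}$.

Every component of $H_{ij}$ has connected, non-empty boundary. So $\Sigma$, each $H_{ij}$, and $\partial H_0=H_{01}\cup_\Sigma H_{02}$ all have the same number of components. This number is one, because $H_0$ is a connected $4$--dimensional $1$--handlebody.
\end{proof}

\subsection{Existence of ts-tricolorings}

\begin{Con}\label{con:main}
Let $\tri$ be a triangulation of $M$ with $n$ pentachora. Give its vertices color $0$, and subdivide it as follows.
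\begin{enumerate}
\setlength\itemsep{0em}
\item Name the corners of each triangle $t$ by $p,q,r$, in any order. Add interior vertices $x$ of color $1$ and $y$ of color $2$, and cut $t$ into $pqx$, $qrx$, $pry$, $pxy$, $rxy$ as in Figure~\ref{fig:triangle}.
\item Cone the subdivided boundary of each tetrahedron $\tau$ from its barycenter $Y$, of color $2$.
\item Cone the subdivided boundary of each pentachoron $\sigma$ from its barycenter $X$, of color $1$.
\end{enumerate}
The resulting triangulation $\tri'$ has $100n$ pentachora, and its coloring is a ts-tricoloring.
\end{Con}

\begin{proof}
Each of the $20n$ flags $t<\tau<\sigma$ contributes five pentachora, the joins of $XY$ with the five small triangles of $t$. The table sorts their vertices by color, and shows that we have a tricoloring.
\[
\begin{array}{c|ccc|c|c}
\text{small triangle}&\text{color }0&\text{color }1&\text{color }2&\text{bicolored facet}&\text{free face}\\ \hline
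pqx & pq & xX & Y  & pqxX & pxX\\
qrx & qr & xX & Y  & qrxX & rxX\\
pry & pr & X  & yY & pryY & pyY\\
pxy & p  & xX & yY & xXyY & xXY\\
rxy & r  & xX & yY & xXyY & xXY
\end{array}
\]

The graph $\Gamma_0$ is the $1$--skeleton of $\tri$. The graph $\Gamma_1$ is the incidence graph of the triangles and pentachora of $\tri$, and $\Gamma_2$ is that of the triangles and tetrahedra. All three are connected, since any two pentachora are linked by a chain of shared tetrahedra and any two facets of a pentachoron share a triangle.

By the table, the bicolored tetrahedra of $\tri'$ are exactly
\[
pqxX \text{ and } qrxX \text{ for each } t<\sigma,\qquad
pryY \text{ for each } t<\tau,\qquad
xXyY \text{ for each } t<\tau<\sigma .
\]
Each triangle in the last column determines the corresponding pair or flag, since it contains a vertex interior to each of its members. It occurs just once as a face of the tetrahedra listed for that pair or flag, so it is free. This also holds when $p,q,r$ are identified in $M$, since the edges inside $t$ remain distinct. Lemma~\ref{lem:collapse} completes the proof.
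\end{proof}

\begin{Thm}\label{thm:main}
If $M$ has a triangulation with $n$ pentachora, then for every integer $m\ge0$ it has a ts-tricolored triangulation with $100n+4m$ pentachora. In particular, it has one with exactly $120n$ pentachora.
\end{Thm}

\begin{proof}
Start with $\tri'$ and repeat the following step $m$ times. Take a pentachoron with vertices $a;\,b,b';\,c,c'$, grouped by color, and cone its boundary from a new vertex $a'$ with the color of $a$. The result is tricolored and has four more pentachora. One graph $\Gamma_i$ gains the pendant edge $aa'$. Two of the complexes $S_{ij}$ gain a square, $aa'\times bb'$ or $aa'\times cc'$, attached along a single side. So the $\Gamma_i$ stay connected, the $S_{ij}$ still collapse onto graphs, and Lemma~\ref{lem:collapse} applies.
\end{proof}

\subsection{Reading off the diagram}

A \emph{trisection diagram} records on $\Sigma$ the boundaries of a complete system of meridian discs for each $H_{ij}$. For $\tri'$ these can be drawn directly.

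Let $G\subset S_{ij}$ be the graph left by collapsing each square through the free side given in the table. Mark an interior point of each edge of $G$. In each square, join the marked points on the other three sides to interior points of this free side by disjoint straight segments. For an edge $e$ of $G$, the marked point of $e$ and the segments leaving it form a tree $A_e$. Let $\pi\colon H_{ij}\to S_{ij}$ be the retraction that deletes the barycentric coordinates of color $k$ and rescales the others, and put $D_e=\pi^{-1}(A_e)$.

\begin{Prop}
The $D_e$, for the edges $e$ outside a spanning tree of $G$, form a complete system of meridian discs for $H_{ij}$.
\end{Prop}

\begin{proof}
The trees $A_e$ are disjoint, avoid the vertices of $S_{ij}$, and are transverse to its edges. Hence the $D_e$ are disjoint, properly embedded surfaces. Shrinking the coordinates of color $k$ to zero deformation retracts $D_e$ onto $A_e$, so $D_e$ is a disc. It meets $G$ transversely, in the marked point of $e$ only. The chosen discs are therefore dual to the fundamental cycles of the spanning tree. So their union is non-separating, and their number is the genus of $H_{ij}$.
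\end{proof}

The surface $\Sigma$ meets each pentachoron in a square, the product of its two monochromatic edges. The map $\pi$ either carries this square isomorphically onto a square of $S_{ij}$ or projects it onto an edge. In both cases the curves $\partial D_e$ meet it in at most three straight arcs. Generic choices make the three families of curves transverse, and give a trisection diagram consisting of at most $900n$ arcs.

\section{Complexity bounds}

\begin{Thm}\label{thm:genus}
If $\tri$ has $n$ pentachora and $f_2$ triangles, then the trisection given by Construction~\ref{con:main} has genus $15n+1-f_2$.
\end{Thm}

\begin{proof}
The surface $\Sigma$ has $100n$ squares, hence $200n$ edges, and one vertex for each tricolored triangle of $\tri'$. These triangles are:
\begin{itemize}
\setlength\itemsep{0em}
\item $pxy$ and $rxy$, for each of the $f_2$ triangles $t$;
\item $pxY$, $qxY$ and $rxY$, for each of the $10n$ pairs $t<\tau$;
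\item $pyX$ and $ryX$, for each of the $10n$ pairs $t<\sigma$;
\item $vXY$, for each of the $20n$ flags $v<\tau<\sigma$ with $v$ a vertex.
\end{itemize}
Thus $\chi(\Sigma)=(2f_2+70n)-200n+100n=2f_2-30n$.
\end{proof}

\begin{Coro}\label{cor:genus}
A closed, connected $4$--manifold triangulated with $n$ pentachora has a trisection of genus at most $15n$.
\end{Coro}

\begin{proof}
Combine Lemma~\ref{lem:trisection} and Theorem~\ref{thm:genus}, noting that $f_2\ge1$.
\end{proof}

For example, the double of a pentachoron has $n=2$ and $f_2=10$, and yields a trisection of $S^4$ of genus $21$. The graphs $\Gamma_0,\Gamma_1,\Gamma_2$ have first Betti numbers $6,9,6$, in agreement with $\chi(S^4)=2+21-(6+9+6)$.

Although Corollary~\ref{cor:genus} improves on the bound $60n$, essentially the same constant is available from earlier work. Casali and Cristofori~\cite{CC} bound the trisection genus by the regular genus of any $5$--colored triangulation. For the barycentric subdivision of $\tri$, with its colors in the cyclic order $(0,2,4,1,3)$, their bound is $15n+1$.

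We have chosen the subdivision for ease of verification and have not tried to minimize its size.

\begin{Que}
What is the least $c$ such that every triangulation of a closed $4$--manifold with $n$ pentachora has a ts-tricolorable subdivision with at most $cn$ pentachora?
\end{Que}

\end{document}
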